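\documentclass[reqno,11pt]{amsart}

\usepackage{amsthm,amssymb,mathrsfs,enumitem,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{qst}[thm]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\PT}{\mathbb{P}T^*}
\newcommand{\ST}{\mathbb{S}T^*}
\newcommand{\F}{\mathcal{F}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\eps}{\varepsilon}
\newcommand{\area}{\operatorname{area}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Hol}{\operatorname{Hol}}
\newcommand{\id}{\mathrm{id}}

\title[Global stability of Zoll families]{Global stability of Zoll families of hypersurfaces \\ and of compact minimal foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

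\begin{document}

\maketitle

\begin{abstract}
We study families of immersed hypersurfaces, not assumed to be closed, whose Legendrian lifts foliate the space of contact elements of a closed manifold of dimension at least three. In analogy with Reeb's global stability theorem, we show that a single member which is an embedded sphere, in the manifold or in one of its covering spaces, forces all members to be closed. The family is then Zoll, and the manifold is covered by the standard sphere. We bound the area of the members of such a family in terms of their curvature and deduce that these families form an open and closed set. In particular, every deformation of the family of equators, however large, remains Zoll and is induced by a contact isotopy. No minimality is needed for these results. We also answer a question of Rummler from 1979: a foliation of an arbitrary Riemannian manifold by compact minimal submanifolds has finite holonomy. This extends Wadsley's theorem to leaves of every dimension.
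\end{abstract}

\section{Introduction}

By a \emph{hypersurface geometry} on an $(n+1)$-manifold $M$ we mean a smooth Legendrian foliation $\F$ of the bundle of tangent hyperplanes $\mu\colon\PT M\to M$ with $T\F\cap\ker T\mu=0$. Every leaf is the Legendrian lift of an immersed hypersurface of $M$, which we call a \emph{member} of $\F$. Thus exactly one member is tangent to any given hyperplane. For $n=1$ this is a path geometry. The totally geodesic hypersurfaces of a space form, or of a real projective manifold, provide examples in all dimensions, and in these examples the members are usually not closed. We call $\F$ \emph{Zoll} if its leaves are compact and are the fibers of a fiber bundle.

Zoll families of minimal hypersurfaces were introduced by Ambrozio, Marques and Neves \cite{AMN25}, who constructed many of them by deforming the equators of the round sphere; see also \cite{AG26}, and \cite{GM20} for transitive families of surfaces. Martins \cite[Theorem~A]{Ma26} proved that a manifold with a Zoll family of embedded hypersurfaces is diffeomorphic to $\Sph^{n+1}$ or $\RP^{n+1}$, the members being spheres resp.\ real projective spaces. Lange \cite{La26} allowed self-intersections and orbifold fiber bundles, and showed that the resulting \emph{Besse families} are Zoll whenever $M$ is closed \cite[Theorem~1.4]{La26}. For minimal hypersurfaces he derived the orbifold bundle structure from the compactness of the leaves \cite[Theorem~1.8]{La26}.

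These rigidity results start from the assumption that \emph{all} members are closed. For geodesics on a surface this is a delicate condition, which is destroyed by most perturbations. Our main results show that for $n\geq2$ it can be read off from a single member and cannot be destroyed by any deformation. We call a hypersurface geometry \emph{spherical} if all members of its lift to the universal cover are embedded spheres.

\begin{thm}\label{thm:stability}
Let $\F$ be a hypersurface geometry on a closed manifold $M$ of dimension $n+1\geq3$. Suppose that one member of $\F$, or of its lift to some covering space of $M$, is an embedded sphere. Then $\F$ is spherical and Zoll, and the universal cover of $M$ is diffeomorphic to $\Sph^{n+1}$.

If a member of $\F$ itself is an embedded sphere resp.\ an embedded one-sided real projective space, then all members are embedded and $M$ is diffeomorphic to $\Sph^{n+1}$ resp.\ $\RP^{n+1}$.
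\end{thm}

The model for this statement is Reeb's global stability theorem \cite{Re52}: if a codimension one foliation of a closed manifold has a compact leaf with finite fundamental group, then all its leaves are compact. Reeb's theorem fails in higher codimension, whereas $\F$ has codimension $n+1\geq3$. Contact geometry alone does not account for Theorem~\ref{thm:stability} either. In Section~\ref{sec:examples} we exhibit Legendrian foliations of closed contact manifolds that have both spheres and non-compact leaves. There we also see that the theorem fails on surfaces and on open manifolds.

Since spheres are locally stable, the issue is to rule out that a moving embedded member acquires unbounded area. For minimal members the first variation formula does this, but in general we only have a curvature bound. This is not enough for an individual hypersurface: rotating a long double spiral gives embedded spheres of bounded curvature and arbitrarily large area in a fixed ball. For members of a spherical geometry it turns out to be enough, even uniformly in the geometry.

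\begin{thm}\label{thm:area}
Let $(M,g)$ be a closed Riemannian manifold of dimension at least three and let $\kappa>0$. There is a constant $C=C(M,g,\kappa)$ with the following property. If the second fundamental forms of all members of a spherical hypersurface geometry on $M$ are bounded by $\kappa$, then their areas are bounded by $C$.
\end{thm}

We give the set of hypersurface geometries on $M$ the $C^0$-topology of the distributions $T\F$. Theorems~\ref{thm:stability} and~\ref{thm:area} then lead to the following rigidity statement.

\begin{thm}\label{thm:deformation}
On a closed manifold $M$ of dimension at least three, the spherical geometries form an open and closed subset of the space of all hypersurface geometries. If $\F_t$, $t\in[0,1]$, is a smooth path of hypersurface geometries and $\F_0$ is spherical, then all $\F_t$ are Zoll, and there is a contact isotopy of $\PT M$ that carries $\F_0$ to $\F_t$.
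\end{thm}

Openness is in the spirit of classical results on perturbations of fibrations \cite{Re52,LR77}. The new point is closedness, which removes any smallness assumption on the deformation.

Theorem~\ref{thm:stability} also applies to locally flat geometries, where it takes the following form.

\begin{cor}\label{cor:projective}
A closed real projective manifold of dimension at least three that contains a closed immersed totally geodesic hypersurface with finite fundamental group is projectively equivalent to a spherical space form.
\end{cor}

The proofs of Theorems~\ref{thm:stability} and~\ref{thm:area} rest on the fact that two spheres in a connected family of embedded members meet in an $(n-1)$-sphere, which is \emph{connected} for $n\geq2$; see Lemma~\ref{lem:connected}. A pigeonhole argument sorts the spheres into finitely many classes, regardless of their areas, such that two spheres of one class are almost parallel and enclose only thin regions; see Lemma~\ref{lem:classes}. Connectedness of the intersection then forces each of them to be a graph over the other; see Proposition~\ref{prp:graph}. This gives Theorem~\ref{thm:stability}. For Theorem~\ref{thm:area} we show that a large stack of parallel sheets in one member would be inherited by all members, including one that is perpendicular to the stack.

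Our last result concerns the opposite situation, in which the leaves are minimal and there is no contact structure. By Wadsley's theorem \cite{Wa75}, a foliation of a Riemannian manifold by closed geodesics has finite holonomy. For general foliations by compact leaves this is false \cite{Re52,Su76,EV78}. Rummler \cite{Ru79} extended Wadsley's theorem to minimal leaves of any dimension in \emph{compact} manifolds and asked whether compactness can be dropped \cite[p.~236]{Ru79}. Lange \cite[Theorem~5.1]{La26} confirmed this for Legendrian lifts of minimal hypersurfaces, using the projective structure of Legendrian leaves. We settle the general case.

\begin{thm}\label{thm:Rummler}
Let $\F$ be a smooth foliation of a connected Riemannian manifold $X$, not necessarily compact or complete, whose leaves are compact minimal submanifolds. Then the holonomy group $\Hol(L)$ of every leaf $L$ is finite, and $\vol(L)\cdot|\Hol(L)|$ does not depend on $L$. In particular, the leaves have bounded volume and are the fibers of an orbifold fiber bundle.
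\end{thm}

Two natural questions are left open by our arguments.

\begin{qst}
Does Theorem~\ref{thm:stability} remain true if the given sphere is only immersed?
\end{qst}

\begin{qst}
Is every hypersurface geometry on a closed simply connected manifold of dimension at least three Zoll?
\end{qst}

By Theorem~\ref{thm:deformation}, a counterexample to the second question cannot be reached by deforming the equators.

Throughout, manifolds are smooth, connected and without boundary unless stated otherwise, and $B_r(x)$ denotes an open metric ball.

\subsection{Structure of the paper}
Section~\ref{sec:geometries} collects properties of embedded spheres in a hypersurface geometry. Section~\ref{sec:adjacent} contains the comparison argument for hypersurfaces of bounded curvature on which the main results are based. In Section~\ref{sec:stability} we prove Theorems~\ref{thm:stability}, \ref{thm:area} and~\ref{thm:deformation} and Corollary~\ref{cor:projective}. Section~\ref{sec:Rummler}, which can be read independently, contains the proof of Theorem~\ref{thm:Rummler}. In Section~\ref{sec:examples} we discuss the assumptions of Theorem~\ref{thm:stability}.

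\section{Embedded spheres in hypersurface geometries}\label{sec:geometries}

In Sections~\ref{sec:geometries}--\ref{sec:stability}, $(M,g)$ is a closed Riemannian manifold of dimension $n+1\geq3$, and $N$ is its Riemannian universal cover, with deck group $\Gamma$. We do not distinguish notationally between a hypersurface geometry on $M$ and its lift to $N$.

Three elementary facts will be used without comment. First, distinct members, as well as distinct branches of one member, intersect transversally, because a tangent hyperplane lies on only one leaf. Second, the second fundamental form of a member at a contact element $z$ is determined by $T_z\F$ and depends continuously on it. Since $\PT M$ is compact, the members thus have bounded second fundamental form, with a uniform bound along a convergent sequence of geometries. Third, the complement of a closed embedded hypersurface of $N$ has exactly two components, as otherwise some loop in $N$ would cross the hypersurface exactly once.

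\subsection{Perturbations and limits}

The following two lemmas are variants of the local Reeb stability theorem \cite[Theorem~2.9]{MM03}. In both of them $\F_j\to\F$ is a convergent sequence of hypersurface geometries on $M$, possibly constant, and $z_j\to z$ is a convergent sequence in $\PT N$. We write $L_j$ and $L$ for the leaves of $\F_j$ and $\F$ through these points, and $\Sigma_j$ and $\Sigma$ for the corresponding members in $N$.

Suppose that $L$ is compact, and fix a small tubular neighborhood of $L$ in $\PT N$ with projection $\pi$. For large $j$ the leaves of $\F_j$ are uniformly transverse to the fibers of $\pi$. Along a unit speed path in such a leaf, the distance $d$ to $L$ satisfies $|d'|\leq \mathrm{const}\cdot d+o(1)$. By Gronwall's inequality, for each fixed $R$,
\begin{equation}\label{eq:gronwall}
\text{paths in $L_j$ of length at most $R$ starting at $z_j$ approach $L$ uniformly.}
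\end{equation}

\begin{lem}\label{lem:open}
If $\Sigma$ is an embedded sphere, then so is $\Sigma_j$ for large $j$.
\end{lem}

\begin{proof}
Since $L$ is compact and simply connected, there is $R$ such that any two paths in $L$ of length at most $\operatorname{diam}L+1$ with the same endpoints are homotopic through paths of length at most $R$. By \eqref{eq:gronwall}, for large $j$ all paths of length at most $R$ starting at $\pi(z_j)$ lift via $\pi$ to paths in $L_j$ starting at $z_j$. Hence the endpoints of the lifts of the short paths define a smooth section $L\to L_j$ of $\pi$. Its image is open and compact in $L_j$, so it is all of $L_j$. These sections converge in $C^1$ to the inclusion of $L$, and embeddings form a $C^1$-open set.
\end{proof}

\begin{lem}\label{lem:closed}
If the $\Sigma_j$ are embedded spheres of bounded area, then $\Sigma$ is an embedded sphere.
\end{lem}

\begin{proof}
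By the curvature bound, intrinsic balls of a fixed small radius in the members of $\F$ and $\F_j$ are discs whose area is bounded below. In particular, the $L_j$ have bounded diameter. The leaf $L$ is complete. If it were not compact, it would contain any given number of disjoint closed discs of this radius. In a foliated chart of $\F$, the leaves of $\F_j$ are graphs whose slope tends to zero. Following a chain of such charts from $z$ to each disc, we would find the same number of disjoint nearby discs in $L_j$ for large $j$. This contradicts the area bound, so $L$ is compact.

By \eqref{eq:gronwall}, $\pi$ restricts to coverings $L_j\to L$ whose local inverses converge in $C^1$ to the inclusion. A double point of $\Sigma$, being transverse, would therefore produce one of $\Sigma_j$. Thus $\Sigma$ is embedded, and hence two-sided. For large $j$ the sphere $\Sigma_j$ lies in a collar $\Sigma\times(-1,1)$ and is transverse to the intervals, so it covers $\Sigma$. The highest point of $\Sigma_j$ on each interval defines a section of this covering, which is therefore a diffeomorphism.
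\end{proof}

\subsection{Connected families of spheres}\label{sub:families}

By Lemma~\ref{lem:open}, the leaves of $\F$ whose members are embedded spheres in $N$ fill a $\Gamma$-invariant open subset of $\PT N$. Let $W$ be a component of this set. By local Reeb stability, its leaf space $P$ is an $(n+1)$-manifold and $\nu\colon W\to P$ is a Legendrian sphere bundle. We denote the member corresponding to $\sigma\in P$ by $\Sigma_\sigma$.

\begin{lem}\label{lem:connected}
For distinct $\sigma,\sigma'\in P$ the intersection $\Sigma_\sigma\cap\Sigma_{\sigma'}$ is diffeomorphic to $\Sph^{n-1}$. In particular, it is nonempty and connected.
\end{lem}

\begin{proof}
By transversality and Ehresmann's theorem, these intersections form a fiber bundle over the complement of the diagonal in $P\times P$, which is connected. It therefore suffices to consider $\sigma'=\sigma(t)$ for small $t\neq0$, where $\sigma(t)$ is a curve with $\sigma(0)=\sigma$ and $\dot\sigma(0)=v\neq0$. Then $\Sigma_{\sigma(t)}$ is the normal graph over $\Sigma_\sigma$ of a function $tf_v+O(t^2)$, with error term measured in $C^1$.

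Let $\eta$ be the contact structure of $\PT N$. The number $f_v(y)$ is linear in $v$, and its kernel is the hyperplane $\Phi(z)=T\nu(\eta_z)\subset T_\sigma P$, where $z=T_y\Sigma_\sigma$. For every Legendrian fiber bundle, $\Phi\colon W\to\PT P$ is a local contactomorphism; see \cite{Pa90} or \cite[Section~2.1]{La26}. Hence $y\mapsto[v\mapsto f_v(y)]$ is a local diffeomorphism $\Sigma_\sigma\to\ST_\sigma P$, and thus a diffeomorphism because $n\geq2$. It follows that zero is a regular value of $f_v$ and that $f_v^{-1}(0)$ corresponds to an equator; cf.\ \cite[Propositions~2.6 and~2.7]{Ma26}. The zero set of $f_v+O(t)$ is diffeomorphic to it for small $t$.
\end{proof}

We do not yet know that $N$ is compact. The next lemma will serve as a substitute.

\begin{lem}\label{lem:finite}
Let $U=\mu(W)\subset N$. Then $\gamma U\cap U\neq\emptyset$ for only finitely many $\gamma\in\Gamma$.
\end{lem}

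\begin{proof}
Fix $\sigma_0\in P$. As $\Sigma_{\sigma_0}$ is compact, it suffices to show that $\gamma U\cap U\neq\emptyset$ implies $\gamma\Sigma_{\sigma_0}\cap\Sigma_{\sigma_0}\neq\emptyset$. If $\gamma W=W$, this follows from Lemma~\ref{lem:connected}. Otherwise $\gamma W$ and $W$ are disjoint, so $\gamma\Sigma_\sigma$ is transverse to $\Sigma_{\sigma'}$ for all $(\sigma,\sigma')\in P\times P$. The set of pairs for which they intersect is open by transversality, closed by compactness, and nonempty by assumption. Hence it contains $(\sigma_0,\sigma_0)$.
\end{proof}

\section{Adjacent hypersurfaces}\label{sec:adjacent}

This section does not involve a foliation. We fix $\kappa>0$ and call a hypersurface $\Sigma\subset N$ \emph{admissible} if it is closed, connected, embedded and cooriented, and if its second fundamental form is bounded by $\kappa$. We write $\nn$ for its unit normal and $\Omega$ for the component of $N\setminus\Sigma$ into which $\nn$ points. For a second admissible hypersurface $\Sigma'$ with data $\nn'$ and $\Omega'$ we put
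\[
\Delta(\Sigma,\Sigma')=(\Omega\setminus\overline{\Omega'})\cup(\Omega'\setminus\overline{\Omega}).
\]
This is a union of components of $N\setminus(\Sigma\cup\Sigma')$.

\subsection{Sheets and adjacency}\label{sub:sheets}

Put $\theta=10^{-2}$ and $\eps=10^{-5}$. Let $\delta>0$ be much smaller than $\eps$, depending only on $n$; all estimates below leave room for errors of order $\delta$. We multiply $g$ by a large constant, depending only on $(M,g,\kappa)$, and rescale $\kappa$ accordingly, so that the following holds for all $x\in N$. Normal coordinates are defined on $B_{10}(x)$, in these coordinates $g$ is $\delta$-close in $C^1$ to the Euclidean metric, and the Euclidean second fundamental form of every admissible hypersurface is bounded by $\delta$. Vectors and hyperplanes at different points near $x$ will be compared in these coordinates.

If $\Sigma$ is admissible and $y\in\Sigma\cap B_1(x)$, we call the component of $\Sigma\cap B_5(x)$ containing $y$ the \emph{sheet} through $y$. It is a disc that is $O(\delta)$-close in $C^1$ to the corresponding piece of the affine hyperplane $y+T_y\Sigma$. Since $40\eps/\theta$ is small, comparison with affine hyperplanes gives the following statement.

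\begin{enumerate}[label=(S)]
\item Let $\Sigma,\Sigma'$ be admissible, and let $y\in\Sigma$ and $y'\in\Sigma'$ lie in $B_{20\eps}(x)$. If $T_y\Sigma$ and $T_{y'}\Sigma'$ make an angle of at least $\theta$, then the sheets through $y$ and $y'$ cross transversally. In particular, if $\Sigma=\Sigma'$, then this angle is less than $\theta$.
\end{enumerate}

Here and below, angles between hyperplanes lie in $[0,\pi/2]$ and ignore coorientations.

\begin{dfn}
Two admissible hypersurfaces $\Sigma$ and $\Sigma'$ are \emph{adjacent} if
\begin{enumerate}[label=(A\arabic*)]
\item for every $x\in N$, any two tangent hyperplanes of $\Sigma$ or $\Sigma'$ at points of $B_{10\eps}(x)$ make an angle less than $2\theta$, and
\item $\Delta(\Sigma,\Sigma')$ contains no ball of radius $\eps$.
\end{enumerate}
\end{dfn}

By (S), an admissible hypersurface is adjacent to all admissible hypersurfaces that are sufficiently $C^1$-close to it. Adjacency is however much coarser than $C^1$-closeness, since it does not count sheets. This is why the following finiteness statement holds without an area bound.

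\subsection{A pigeonhole argument}

\begin{lem}\label{lem:classes}
Let $\mathscr S$ be a set of admissible hypersurfaces. Let $U\subset N$ contain $\Sigma$ and $\Delta(\Sigma,\Sigma')$ for all $\Sigma,\Sigma'\in\mathscr S$, and suppose that $S=\{\gamma\in\Gamma\mid\gamma U\cap U\neq\emptyset\}$ is finite. Then $\mathscr S$ can be partitioned into finitely many classes of pairwise adjacent hypersurfaces. If $\Gamma$ is trivial, the number of classes can be bounded in terms of $(M,g,\kappa)$.
\end{lem}

\begin{proof}
Choose finitely many sets $C_1,\dots,C_k\subset\PT N$, of diameter less than $\delta$ in the Sasaki metric, whose $\Gamma$-translates cover $\PT N$. Choose a union $Z\subset N$ of finitely many $\Gamma$-orbits that meets every ball of radius $\eps$. Each orbit has at most $|S|$ points in $U$, so $Z\cap U$ is finite. The graph on $\Gamma$ that joins $\gamma$ to $s\gamma$ for $s\in S\setminus\{1\}$ has bounded degree. Coloring its vertices one at a time, we obtain a map $\chi$ from $\Gamma$ to a finite set such that $\chi(s\gamma)\neq\chi(\gamma)$ for all $s\in S\setminus\{1\}$ and $\gamma\in\Gamma$.

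We sort the hypersurfaces $\Sigma\in\mathscr S$ according to the two sets
\[
\Omega\cap Z\cap U\qquad\text{and}\qquad
\{(i,\chi(\gamma))\mid\text{the Legendrian lift of $\Sigma$ meets }\gamma C_i\}.
\]
There are finitely many possibilities, and at most $2^{|Z|+k}$ if $\Gamma$ is trivial. Suppose that both sets agree for $\Sigma$ and $\Sigma'$. Since $\Delta(\Sigma,\Sigma')\subset U$, the set $\Delta(\Sigma,\Sigma')$ is disjoint from $Z$. This gives (A2).

If (A1) fails, then by (S) there are points $y\in\Sigma$ and $y'\in\Sigma'$ in some ball $B_{10\eps}(x)$ whose tangent hyperplanes make an angle of at least $2\theta$. Let $T_{y'}\Sigma'\in\gamma' C_i$. The lift of $\Sigma$ meets $\gamma C_i$ for some $\gamma$ with $\chi(\gamma)=\chi(\gamma')$. For $s=\gamma'\gamma^{-1}$, the hypersurface $s\Sigma$ thus has a tangent hyperplane that is $\delta$-close to $T_{y'}\Sigma'$. By (S), $s\Sigma$ crosses $\Sigma$ transversally. Hence $s\in S$, and $s\neq1$ because $\Sigma$ is embedded. This contradicts $\chi(s\gamma)=\chi(\gamma)$.
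\end{proof}

\subsection{Adjacent hypersurfaces with connected intersection}

The next proposition is the core of the paper. As in the finiteness arguments of normal surface theory, which go back to Kneser \cite{Kn29}, we regard the thin regions between almost parallel sheets as interval bundles.

\begin{prp}\label{prp:graph}
Let $\Sigma$ and $\Sigma'$ be adjacent and put $K=\Sigma\cap\Sigma'$. Suppose either that they coincide as sets, or that they are transverse and $K$ is nonempty and connected. Then there is a smooth function $u\colon\Sigma\to[-4\eps,4\eps]$ such that $\varphi(y)=\exp_y(u(y)\nn(y))$ is a local diffeomorphism from $\Sigma$ onto $\Sigma'$, and the following hold.
\begin{enumerate}[label=(\roman*)]
\item $\langle\nn,\nn'\rangle>0$ on $K$.
\item The normal geodesic segment from $y$ to $\varphi(y)$ meets $\Sigma$ only in $y$.
\item $\nn(y)$ and $\nn'(\varphi(y))$ make an acute angle for all $y\in\Sigma$.
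\item $\area(\Sigma')\leq2\area(\Sigma)$.
\end{enumerate}
\end{prp}

\begin{proof}
We write $\Delta=\Delta(\Sigma,\Sigma')$.

\emph{Step 1.} Let $c$ be a unit speed geodesic that leaves $\Sigma$ orthogonally at time zero and lies in $\Delta$ for small positive times. We claim that it returns to $\Sigma\cup\Sigma'$ at a first time $r\in(0,4\eps]$. If there is no return up to time $2\eps$, then $c(2\eps)\in\Delta$. By (A2) the ball $B_\eps(c(2\eps))$ then contains a point of $\Sigma\cup\Sigma'$. By (A1) the sheet through this point is almost orthogonal to $c$, so it meets $c$ at a time in $(\eps/2,4\eps)$. This proves the claim. Again by (A1), $c$ is almost orthogonal to $\Sigma$ resp.\ $\Sigma'$ at $c(r)$.

\emph{Step 2.} We prove (i). By (A1) the function $\langle\nn,\nn'\rangle$ has no zeros on the connected set $K$. Suppose that it is negative. Let $V=\Omega\setminus\overline{\Omega'}\subset\Delta$. Its boundary is
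\[
T=(\Sigma\setminus\Omega')\cup(\Sigma'\cap\overline\Omega).
\]
The set $T$ consists of $K$ and of some components of $\Sigma\setminus K$ and $\Sigma'\setminus K$. The closure of each such component meets $K$, so $T$ is connected.

By (A2), for every $x\in\overline V$ the ball $B_{2\eps}(x)$ meets $\Sigma\cup\Sigma'$. Call a unit vector at $x$ \emph{steep} if it makes an angle less than $\pi/8$ with the normal line of $\Sigma$ or $\Sigma'$ at some point of this ball. This is an open condition. By (A1), the steep vectors at $x$ fall into two opposite classes, two vectors lying in the same class if and only if their inner product is positive. These classes form a double cover of $\overline V$.

The vectors $\nn$ on $\Sigma\setminus\Omega'$ and $-\nn'$ on $\Sigma'\cap\overline\Omega$ are steep, and by assumption they lie in the same class on $K$. They therefore define a section $s$ of the double cover over $T$. Using $s$, we glue this cover along $T$ to the trivial double cover of $N\setminus V$. The result is a double cover of $N$, which is trivial because $N$ is simply connected. Since $T$ is connected, $s$ extends to a continuous section over $\overline V$.

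Choose $y\in\Sigma\setminus\overline{\Omega'}$, or any $y\in\Sigma$ if $\Sigma$ and $\Sigma'$ coincide as sets. The geodesic $c$ with $\dot c(0)=\nn(y)$ enters $V$ and, by Step~1, stays in $V$ until it reaches $T$ at a time $r\leq4\eps$. Its velocity is steep on $[0,r]$ by (A1) and represents $s$ at time zero. So it also represents $s$ at time $r$. But if $c(r)\in\Sigma$, then $c$ leaves $\Omega$ there and $\langle\dot c(r),\nn\rangle<0$. If $c(r)\in\Sigma'$, then $c$ enters $\Omega'$ there and $\langle\dot c(r),-\nn'\rangle<0$. This contradiction proves (i).

If $\Sigma$ and $\Sigma'$ coincide as sets, we can now take $u=0$. From here on we assume that they are transverse.

\emph{Step 3.} For $y\in\Sigma\setminus K$, exactly one of the two normal geodesics issuing from $y$ enters $\Delta$. Let $\varphi(y)=\exp_y(u(y)\nn(y))$ be its first return point from Step~1. Then $\varphi(y)\notin K$. Indeed, by (i), a geodesic that crosses both hypersurfaces almost orthogonally at a point of $K$ passes from $\Omega\cap\Omega'$ to the complement of $\overline\Omega\cup\overline{\Omega'}$, or conversely, and so it does not arrive from $\Delta$.

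Thus $\varphi(y)$ lies on exactly one of the two hypersurfaces, and the geodesic crosses it transversally. By the implicit function theorem, $u$ is smooth on $\Sigma\setminus K$, and $\varphi^{-1}(\Sigma)$ and $\varphi^{-1}(\Sigma')$ are disjoint open sets covering $\Sigma\setminus K$.

Near a point of $K$, the hypersurface $\Sigma'$ is the normal graph over $\Sigma$ of a smooth function with zero set $K$. By (i), $\Delta$ is locally the region between $\Sigma$ and this graph. So $u$ agrees with this function near $K$ and extends smoothly by zero on $K$. In particular, $\varphi$ maps a neighborhood of $K$ into $\Sigma'$. Since every component of $\Sigma\setminus K$ meets this neighborhood, $\varphi$ maps all of $\Sigma$ into $\Sigma'$, and (ii) follows.

\emph{Step 4.} By (A1), the angle in (iii) is never close to $\pi/2$. It is acute on $K$, and hence on the connected manifold $\Sigma$. Locally, $\varphi$ is the normal projection between two sheets that make an angle of at most $2\theta+O(\delta)$. It is therefore a local diffeomorphism with Jacobian at most $2$. Its image is open and compact in $\Sigma'$, so it is surjective, and (iv) follows.
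\end{proof}

\section{Global stability and deformations}\label{sec:stability}

\subsection{Proof of Theorem~\ref{thm:stability}}

An embedded sphere in a covering space of $M$ lifts to an embedded sphere in $N$. Let $W$ be the component from Subsection~\ref{sub:families} that contains the corresponding leaf, and let $U=\mu(W)$. The cooriented members with leaves in $W$ form a double cover of $P$. Let $\mathscr S$ be a component of this cover. Its elements are admissible for a suitable $\kappa$.

For a point $x\notin U$, the condition $x\in\Omega$ is open and closed on $\mathscr S$. It thus holds for all elements of $\mathscr S$ or for none, which shows that $\Delta(\Sigma,\Sigma')\subset U$ for all $\Sigma,\Sigma'\in\mathscr S$. By Lemmas~\ref{lem:finite} and~\ref{lem:classes}, $\mathscr S$ is a finite union of classes of pairwise adjacent hypersurfaces. By Lemma~\ref{lem:connected} and Proposition~\ref{prp:graph}, areas within a class differ at most by a factor of two. Hence the spheres $\Sigma_\sigma$, $\sigma\in P$, have bounded area.

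By Lemma~\ref{lem:closed}, the member through any point of $\overline W$ is an embedded sphere. So $W$ is closed as well as open, and $W=\PT N$. This means that $\F$ is spherical and that its lift to $N$ is a Zoll family of embedded spheres.

The remaining claims now follow from the results quoted in the introduction. By \cite[Theorem~A]{Ma26}, which does not assume the ambient manifold to be compact, $N$ is diffeomorphic to $\Sph^{n+1}$. The leaves in $\PT M$ are covered by spheres, so they are compact and have finite holonomy. By local Reeb stability they form a Besse family, and this family is Zoll by \cite[Theorem~1.4]{La26}.

Finally, the preimage of an embedded one-sided $\RP^n\subset M$ in the double cover defined by its mod two intersection number is an embedded sphere. So $\F$ is Zoll in both cases of the last claim. A Zoll family with one embedded member has only embedded members \cite[Lemma~2.3]{La26}, and \cite[Theorem~A]{Ma26} identifies $M$. \qed

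\begin{proof}[Proof of Corollary~\ref{cor:projective}]
The totally geodesic hypersurfaces of a real projective manifold $M$ define a hypersurface geometry. The universal cover $H$ of the given hypersurface is compact and immerses into $N$. The developing map $N\to\Sph^{n+1}$ restricts to a local diffeomorphism from $H$ to a great $n$-sphere, which is a diffeomorphism as $n\geq2$. Hence $H$ is an embedded sphere in $N$. It is open and closed in the member containing it, so it is itself a member. By Theorem~\ref{thm:stability}, $N$ is compact, and so the developing map is a diffeomorphism. It identifies $\Gamma$ with a finite group of projective transformations of $\Sph^{n+1}$, and such a group is conjugate to a subgroup of $\mathrm O(n+2)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:area}}

If $M$ carries a spherical geometry, then $N$ is compact, and it suffices to bound the areas of the lifted members. We can therefore assume that $M=N$. We rescale as in Subsection~\ref{sub:sheets}. Let $P^+$ be the space of cooriented members of the given geometry. It is connected, being a quotient of $\ST N$. By Lemma~\ref{lem:connected}, Proposition~\ref{prp:graph} applies to any two adjacent elements of $P^+$.

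\emph{Step 1.} By Lemma~\ref{lem:classes} with $U=N$, the space $P^+$ is a union of at most $Q=Q(M,g,\kappa)$ nonempty classes of pairwise adjacent hypersurfaces. Join two classes by an edge if their closures in $P^+$ intersect. The resulting graph is connected because $P^+$ is. A point in the closure of a class is adjacent to all nearby elements of that class. Consequently, any two elements of $P^+$ can be joined in at most $3Q$ steps, each leading from a hypersurface to an adjacent one.

\emph{Step 2.} Fix $\Sigma\in P^+$ and $x\in\Sigma$. We use normal coordinates $\R^n\times\R$ at $x$ in which $T_x\Sigma$ is horizontal. Let $D\subset\R^n$ be the closed unit disc and let $I=\{0\}\times[-\eps,\eps]$. By (S), each of the finitely many sheets of $\Sigma$ that meet $I$ is almost horizontal and contains a graph over $D$. Let $f_-\leq f_+$ be the lowest and the highest of these graphs.

We call a sheet of an arbitrary member \emph{confined} if it contains the graph of a function $f$ on $D$ with $f_-\leq f\leq f_+$. Since sheets are almost flat and $|f_\pm|\leq\eps+\tan\theta+O(\delta)$, a confined sheet makes an angle less than $2\theta$ with the horizontal. Let $m(\Sigma_1)$ denote the number of confined sheets of $\Sigma_1\in P^+$. We claim that
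\begin{equation}\label{eq:stack}
m(\Sigma_2)+2\geq\tfrac12\bigl(m(\Sigma_1)+2\bigr)\qquad\text{whenever $\Sigma_1$ and $\Sigma_2$ are adjacent.}
\end{equation}

Let $f_1<\dots<f_m$ describe the confined sheets of $\Sigma_1$. A sheet of $\Sigma_1$ that meets $I$ between two of them contains a graph over $D$ by (S) and cannot cross them, so it is confined as well. Thus the points $y_i=(0,f_i(0))$ are consecutive points of $\Sigma_1\cap I$. As $\Sigma_1$ separates $N$, the coorientations of the graphs $f_i$ alternate between upward and downward.

Let $1<i<m$ and let $\varphi\colon\Sigma_1\to\Sigma_2$ be the map from Proposition~\ref{prp:graph}. By (ii), $\varphi(y_i)$ lies strictly between the graphs of $f_{i-1}$ and $f_{i+1}$. By (A1), the sheet of $\Sigma_2$ through $\varphi(y_i)$ contains a graph $f_i'$ over $D$. By (iii), this graph is cooriented like $f_i$, and hence oppositely to $f_{i\pm1}$. By (i), it cannot meet the graphs of $f_{i\pm1}$. Therefore
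\[
f_{i-1}<f_i'<f_{i+1}\quad\text{on }D.
\]
The even indices $i<m$ thus yield at least $(m-2)/2$ distinct confined sheets of $\Sigma_2$, which proves \eqref{eq:stack}.

\emph{Step 3.} Let $\Sigma^*\in P^+$ be a member through $x$ whose tangent hyperplane at $x$ is vertical. Every confined sheet meets $I$ and is almost horizontal, so $m(\Sigma^*)=0$ by (S). Applying \eqref{eq:stack} along a chain from $\Sigma$ to $\Sigma^*$ as in Step~1, we obtain $m(\Sigma)\leq2^{3Q+1}$.

By (S), every sheet of $\Sigma$ that meets $B_{\eps/2}(x)$ also meets $I$ and is therefore confined. Hence the area of $\Sigma\cap B_{\eps/2}(x)$ is bounded in terms of $Q$ and $n$. The hypersurface $\Sigma$ is covered by the balls of radius $\eps/2$ around a maximal $\eps/2$-separated subset of $\Sigma$, and the size of such a subset is bounded in terms of the rescaled metric on $N$. This completes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:deformation}}

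Let $\F_j\to\F$. If $\F$ is spherical, then by Lemma~\ref{lem:open} and Theorem~\ref{thm:stability} so is $\F_j$ for large $j$. Conversely, suppose that all $\F_j$ are spherical. Their members satisfy a common curvature bound, and hence a common area bound in $N$ by Theorem~\ref{thm:area}. By Lemma~\ref{lem:closed}, $\F$ is spherical. This proves the first claim.

It follows that all $\F_t$ are spherical, and hence Zoll by Theorem~\ref{thm:stability}. Together they form a foliation of $\PT M\times[0,1]$ by compact leaves with finite fundamental group. The holonomy group of a leaf is finite, preserves $t$, and acts trivially within the level of the leaf. Its linearization is thus finite and unipotent, and so the holonomy is trivial. The leaf space is therefore a compact manifold with boundary that submerses onto $[0,1]$, that is, a product $P\times[0,1]$.

We obtain a smooth family of Legendrian fiber bundles $\nu_t\colon\PT M\to P$ with fibers the leaves of $\F_t$, and associated local contactomorphisms $\Phi_t\colon\PT M\to\PT P$ covering $\nu_t$, as in the proof of Lemma~\ref{lem:connected}. Define a time-dependent vector field $Y_t$ on $\PT M$ by $T\Phi_t(Y_t)=-\partial_t\Phi_t$. Its flow $\psi_t$ satisfies $\Phi_t\circ\psi_t=\Phi_0$. Hence $\psi_t$ is a contact isotopy with $\nu_t\circ\psi_t=\nu_0$. \qed

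\section{A Wadsley-type theorem for minimal submanifolds}\label{sec:Rummler}

In this section we prove Theorem~\ref{thm:Rummler}. Let $L_x$ be the leaf through $x\in X$ and put $v(x)=\vol(L_x)$. By results of Epstein, $v$ is lower semicontinuous, and it is bounded near $x$ if and only if $\Hol(L_x)$ is finite \cite[Theorem~4.2 and \S9]{Ep76}. The \emph{bad set} $B$ of points near which $v$ is unbounded is closed and saturated. By Baire's theorem it is nowhere dense; cf.\ \cite[Lemmas~5.2 and~5.3]{La26}. We have to show that it is empty.

As in \cite{Wa75} and \cite[Section~5]{La26}, minimality bounds $v$ on each component of $X\setminus B$. The difficulty is that infinitely many components, with growing bounds, could accumulate at one leaf. We exclude this at a continuity point of $v|_B$. Working at such a point is a device of Epstein \cite{Ep72}; see also \cite{EMS77}. There the holonomy fixes $B$ pointwise, and we use this to bound the volume on all nearby components at once. Lemmas~\ref{lem:hyperplane} and~\ref{lem:periodic} serve as an elementary replacement for Newman's theorem on periodic maps \cite{Ne31}.

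\subsection{Leaf volume and holonomy}

The following lemma is the only place where minimality is used.

\begin{lem}\label{lem:constant}
For each component $W$ of $X\setminus B$ there is a constant $A_W$ such that $\vol(L)\cdot|\Hol(L)|=A_W$ for all leaves $L\subset W$. The leaves with trivial holonomy are dense in $W$.
\end{lem}

\begin{proof}
By local Reeb stability, a leaf $L\subset W$ has a saturated neighborhood of the form $\hat L\times_HT$, where $H=\Hol(L)$ acts freely on the closed manifold $\hat L$ and effectively on the disc $T$. The slice $\hat L\times\{t\}$ covers a leaf whose holonomy group is the stabilizer $H_t$, and the degree of this covering is $|H_t|$. The slices form a smooth family of minimal immersions of $\hat L$, so they have constant volume by the first variation formula. Moreover, $H_t$ is trivial for a dense set of $t$.
\end{proof}

\begin{lem}\label{lem:transversal}
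Let $p\in X$. There are a transverse disc $Y$ through $p$, a neighborhood $Y_1$ of $p$ in $Y$, and holonomy transformations $h_1,\dots,h_r\colon Y_1\to Y$ of loops in $L_p$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item $v(x)\geq\frac34v(p)\cdot\#(L_x\cap Y)$ for all $x\in Y$.
\item If $O\subset Y_1$ is finite and invariant under all $h_i$, then $v\leq2|O|\,v(p)$ on $O$.
\end{enumerate}
\end{lem}

\begin{proof}
We take $Y$ in the fiber over $p$ of a tubular neighborhood projection $\pi$ onto $L_p$. Choose an embedded closed disc in $L_p$ that contains $p$ and has volume greater than $\frac45v(p)$. For $Y$ small, it lifts via $\pi$ to a plaque through each point of $Y$. These plaques are pairwise disjoint and have volume at least $\frac34v(p)$, which gives (a).

Cover $L_p$ by finitely many small convex balls $U_a$ and join each of them to $p$ by a path. For $x\in Y$ close to $p$, transport along these paths yields plaques $U_a(x)\subset L_x$ lying over $U_a$. For each intersecting pair $U_a,U_b$ there is a holonomy transformation $h_{ab}$ such that $U_a(x)$ and $U_b(h_{ab}(x))$ agree over $U_a\cap U_b$. Let the $h_i$ be these maps. If $O$ is invariant under them, then the plaques $U_a(x)$, $x\in O$, fit together to an $|O|$-sheeted covering of $L_p$, which is thus a union of leaves. For $Y_1$ small, $\pi$ changes the volume element of these plaques by a factor less than two. This gives (b).
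\end{proof}

\subsection{Periodic maps on open sets}

\begin{lem}\label{lem:hyperplane}
Let $Y\subset\R^q$ be an open ball, and let $G\subset Y$ be open, nonempty and not dense. If smooth maps $h_1,\dots,h_r\colon Y\to\R^q$ fix every point of $\partial G\cap Y$, then there is $y\in\partial G\cap Y$ at which the differentials $T_yh_i$ fix a common hyperplane pointwise.
\end{lem}

\begin{proof}
Choose a small ball in $G$ and a translate of it in $Y\setminus\overline G$. Each of the parallel segments joining corresponding points meets $\partial G$. Hence $\partial G\cap Y$ is nonempty, and its projection to $\R^{q-1}$ along these segments has interior points. If the claim fails, then the map $(h_i-\id)_{i}$ has rank at least two at every point of $\partial G\cap Y$. As it vanishes there, $\partial G\cap Y$ is covered by countably many submanifolds of dimension $q-2$. Its projection then has measure zero, a contradiction.
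\end{proof}

\begin{lem}\label{lem:periodic}
Let $G\subset\R^q$ be open, let $y\in\overline G$, and let $h$ be a local diffeomorphism fixing $y$. Suppose that $T_yh$ fixes a hyperplane pointwise and has positive determinant. If $h^k=\id$ on $G$ near $y$ for some $k\geq1$, then $h=\id$ on $G$ near $y$.
\end{lem}

\begin{proof}
By continuity, $(T_yh)^k=\id$. So $T_yh$ has determinant one, is unipotent, and has finite order. Thus $T_yh=\id$. For $x$ close to $y$ and $0\leq j<k$, the mean value inequality for $h^j-\id$ gives
\[
\bigl|(h^{j+1}(x)-h^j(x))-(h(x)-x)\bigr|\leq\tfrac12|h(x)-x|.
\]
If $h^k(x)=x$, summation over $j$ yields $k|h(x)-x|\leq\frac k2|h(x)-x|$, and so $h(x)=x$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:Rummler}}

\emph{Step 1.} Suppose that $B\neq\emptyset$. The function $v|_B$ is real-valued and lower semicontinuous on a locally compact space, so it has a point of continuity $p$. Apply Lemma~\ref{lem:transversal} at $p$, and choose an open coordinate ball $Y_2\subset Y_1$ around $p$ such that $v<\frac32v(p)$ on $B\cap Y_2$. By (a), a leaf through $B\cap Y_2$ meets $Y$ only once. Hence all $h_i$ fix $B\cap Y_2$ pointwise. Since $p\in B$, the function $v$ is unbounded on $Y_2$. By lower semicontinuity, it is unbounded on every dense subset of $Y_2$.

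\emph{Step 2.} Let $W$ be a component of $X\setminus B$ for which $G=W\cap Y_2$ is nonempty. We claim that $A_W\leq4v(p)$. As $v\leq A_W$ on $G$, the open set $G$ is not dense in $Y_2$. Its boundary in $Y_2$ is contained in $B$. Let $y\in\partial G\cap Y_2$ be a point provided by Lemma~\ref{lem:hyperplane}.

By (a), there is an integer $m$ such that every leaf in $W$ meets $Y$ at most $m$ times. Let $w$ be a composition of the maps $h_i^{\pm1}$. It is defined near $y$ and fixes $y$. For $x\in G$ close to $y$, the points $x,w(x),\dots,w^m(x)$ lie in $L_x\cap Y$, so two of them coincide. Therefore $w^{m!}=\id$ on $G$ near $y$. If $\det T_yw>0$, then Lemma~\ref{lem:periodic} shows that $w=\id$ on $G$ near $y$.

Let $h$ be one of the $h_i$ with $\det T_yh_i<0$, or the identity if there is none. Near $y$, each of the finitely many maps $h_i$ and $h_i\circ h$ can be written as $w$ or as $h\circ w$ with $w$ as above and $\det T_yw>0$. For $x\in G$ close to $y$, the set $\{x,h(x)\}$ is hence invariant under all $h_i$, and (b) gives $v(x)\leq4v(p)$. By Lemma~\ref{lem:constant} we can choose such a point $x$ with $v(x)=A_W$. This proves the claim.

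\emph{Step 3.} By Step~2 we have $v\leq4v(p)$ on $Y_2\setminus B$. This set is dense in $Y_2$ because $B$ is saturated and nowhere dense, in contradiction to Step~1. Thus $B=\emptyset$, and the theorem follows from Lemma~\ref{lem:constant} with $W=X$ and from local Reeb stability. \qed

\section{The assumptions of the global stability theorem}\label{sec:examples}

Simple examples show that Theorem~\ref{thm:stability} needs its assumptions on the dimension, on the manifold and on the given member. A metric on $\Sph^2$ can be round near the equator and have a hyperbolic closed geodesic elsewhere. It then has both embedded closed geodesics and non-closed geodesics. Since it can be joined to the round metric, Theorem~\ref{thm:deformation} fails for $n=1$ as well. Removing a point from the round sphere $\Sph^{n+1}$ shows that $M$ has to be closed. A flat torus shows that the sphere cannot be replaced by an arbitrary closed embedded hypersurface.

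It is less obvious that the transverse fibration $\mu$ is needed.

\begin{prp}
For every $n\geq2$ there is a closed contact $(2n+1)$-manifold with a Legendrian foliation that has both spheres and non-compact manifolds as leaves.
\end{prp}

\begin{proof}
Write vectors and covectors of $\R^{n+2}=\R\oplus\R\oplus\R^n$ as $x=(x_1,x_2,x_3)$ and $\xi=(\xi_1,\xi_2,\xi_3)$. We identify $\ST\Sph^{n+1}$ with the set of pairs of rays $([x],[\xi])$ such that $\xi(x)=0$. The linear map $\operatorname{diag}(4,2,\id)$ induces a contactomorphism $F$ that permutes the fibers of $\ST\Sph^{n+1}\to\Sph^{n+1}$. The sets
\begin{align*}
C_+&=\{x_2=0,\ x_3=0\}\cup\{x_3=0,\ \xi_1=0,\ \xi_2=0\},\\
C_-&=\{x_1=0,\ x_2=0\}\cup\{x_1=0,\ \xi_2=0,\ \xi_3=0\}
\end{align*}
are compact, disjoint and $F$-invariant. They have codimension at least two, so their complement $E$ is connected.

A point of $E$ satisfies either $x_1\neq0$, or $x_1=0$, $x_2\neq0$ and, by the relation $\xi(x)=0$, also $\xi_3\neq0$. In both cases its forward orbit tends to $C_+$. In the same way its backward orbit tends to $C_-$. Thus $(C_+,C_-)$ is an attractor--repeller pair in the sense of Conley \cite{Co78}, and $F$ generates a free, proper and cocompact action of $\Z$ on $E$. The fibers induce a Legendrian foliation of the closed contact manifold $E/\Z$.

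If $x_1\neq0$ and $x_3\neq0$, then the fiber over $[x]$ is contained in $E$. If $x_1=0$, $x_2\neq0$ and $x_3\neq0$, then it meets $E$ in a sphere with two points removed. In both cases $[x]$ has trivial stabilizer, so the corresponding leaf is diffeomorphic to $\Sph^n$ resp.\ $\Sph^{n-1}\times\R$.
\end{proof}

\begin{thebibliography}{AMN25}

\bibitem[AG26]{AG26} L.~Ambrozio and D.~Guajardo, \emph{Equivariant constructions of spheres with Zoll families of minimal spheres}, Adv. Math. (2026).

\bibitem[AMN25]{AMN25} L.~Ambrozio, F.~C.~Marques and A.~Neves, \emph{Riemannian metrics on the sphere with Zoll families of minimal hypersurfaces}, J. Differential Geom. \textbf{130} (2025), 269--341.

\bibitem[Co78]{Co78} C.~Conley, \emph{Isolated invariant sets and the Morse index}, CBMS Regional Conference Series in Mathematics 38, Amer. Math. Soc., 1978.

\bibitem[EMS77]{EMS77} R.~Edwards, K.~Millett and D.~Sullivan, \emph{Foliations with all leaves compact}, Topology \textbf{16} (1977), 13--32.

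\bibitem[Ep72]{Ep72} D.~B.~A.~Epstein, \emph{Periodic flows on three-manifolds}, Ann. of Math. (2) \textbf{95} (1972), 66--82.

\bibitem[Ep76]{Ep76} D.~B.~A.~Epstein, \emph{Foliations with all leaves compact}, Ann. Inst. Fourier (Grenoble) \textbf{26} (1976), 265--282.

\bibitem[EV78]{EV78} D.~B.~A.~Epstein and E.~Vogt, \emph{A counterexample to the periodic orbit conjecture in codimension 3}, Ann. of Math. (2) \textbf{108} (1978), 539--552.

\bibitem[GM20]{GM20} J.~A.~G\'alvez and P.~Mira, \emph{Uniqueness of immersed spheres in three-manifolds}, J. Differential Geom. \textbf{116} (2020), 459--480.

\bibitem[Kn29]{Kn29} H.~Kneser, \emph{Geschlossene Fl\"achen in dreidimensionalen Mannigfaltigkeiten}, Jahresber. Deutsch. Math.-Verein. \textbf{38} (1929), 248--260.

\bibitem[La26]{La26} C.~Lange, \emph{Rigidity and deformations of Besse families of minimal hypersurfaces}, arXiv:2610.33261.

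\bibitem[LR77]{LR77} R.~Langevin and H.~Rosenberg, \emph{On stability of compact leaves and fibrations}, Topology \textbf{16} (1977), 107--111.

\bibitem[Ma26]{Ma26} G.~Martins, \emph{Topological and spectral rigidity of hypersurface Zoll manifolds}, arXiv:2609.20689.

\bibitem[MM03]{MM03} I.~Moerdijk and J.~Mr\v{c}un, \emph{Introduction to foliations and Lie groupoids}, Cambridge University Press, 2003.

\bibitem[Ne31]{Ne31} M.~H.~A.~Newman, \emph{A theorem on periodic transformations of spaces}, Quart. J. Math. \textbf{2} (1931), 1--8.

\bibitem[Pa90]{Pa90} M.-Y.~Pang, \emph{The structure of Legendre foliations}, Trans. Amer. Math. Soc. \textbf{320} (1990), 417--455.

\bibitem[Re52]{Re52} G.~Reeb, \emph{Sur certaines propri\'et\'es topologiques des vari\'et\'es feuillet\'ees}, Actualit\'es Sci. Ind. 1183, Hermann, 1952.

\bibitem[Ru79]{Ru79} H.~Rummler, \emph{Quelques notions simples en g\'eom\'etrie riemannienne et leurs applications aux feuilletages compacts}, Comment. Math. Helv. \textbf{54} (1979), 224--239.

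\bibitem[Su76]{Su76} D.~Sullivan, \emph{A counterexample to the periodic orbit conjecture}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{46} (1976), 5--14.

\bibitem[Wa75]{Wa75} A.~W.~Wadsley, \emph{Geodesic foliations by circles}, J. Differential Geom. \textbf{10} (1975), 541--549.

\end{thebibliography}

\end{document}
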